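\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\bfk{{\Bbbk}}
\def\frm{{\mathfrak m}}
\def\ot{\otimes}
\def\hot{\mathbin{\widehat\otimes}}
\def\Lin{{\mathit{Lin}}}
\def\id{{\mathit{id}}}
\def\sfe{{\mathsf e}}
\def\IBL{{\mathrm{IBL}}}
\def\BV{{\mathrm{BV}}}
\def\Ker{{\mathrm{Ker}}}

\title{The replica trick for ${\rm IBL}_\infty$-morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the Markl-Voronov composition
formula, and hence of the fact that $\IBL_\infty$-algebras form a
subcategory of the category of MV-algebras. We replace the generating
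space of the middle algebra by $N$ copies of itself, calculate one
composition in two ways, and read off the coefficient of $N$. No
symmetry factors or signs have to be compared.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Homotopy involutive Lie bialgebras, or $\IBL_\infty$-algebras, organize
the operations of String Topology and Symplectic Field Theory
\cite{cl,cfl}. Their morphisms are certain linear maps
$f : S(U')[[\hbar]] \to S(U'')[[\hbar]]$ which are divisible by
$\hbar^{n-1}$ on $S^n(U')$. Markl and Voronov \cite{mv} placed them in a
larger category of MV-algebras, with the composition
\[
f \diamond g = \log\big(\exp(f) \circ \exp(g)\big),
\]
where $\exp$ and $\log$ refer to the convolution product. The central
theorem of their paper \cite[Theorem~32 and Corollary~33]{mv} expresses
$f \diamond g$ as a sum over connected bipartite graphs and concludes
that $\IBL_\infty$-morphisms are closed under $\diamond$. This is the
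theorem we reprove, see Theorem~\ref{main}, Example~\ref{components}
and Corollary~\ref{closed}.

The proof in \cite{mv} exponentiates the connected sum. One must then
disentangle the components of each graph and reconcile the coefficients
$1/(k!\,l!)$ with $1/(u!\,k_1!\,l_1! \cdots k_u!\,l_u!)$, a verification
which is omitted there. The shortest alternative known to us goes
through the work of Bandiera \cite{bandiera}. He defines morphisms of
commutative $\BV_\infty$-algebras by a condition on their cumulants,
shows that they compose, and proves a comparison theorem identifying
them, for a free source, with exponentials of the morphisms of
\cite{cl}. This gives closure under composition for maps with $f(1)=0$.
To extract the explicit formula one would also need the Leonov-Shiryaev
expansion of cumulants of products \cite{ls,speed}, which again amounts
to regrouping a sum by connected components. For related work, see
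\cite[\S2]{cfl} on gluing of surfaces, \cite[Appendix~D]{hajek} on the
filtered setting, \cite{hlv} on properads, and \cite{swerdlow} on
quantum thick morphisms.

Our proof never takes a graph apart. Let $S(U)$ be the middle algebra,
and replace $U$ by $U^{\oplus N}$, using $f$ and $g$ on each copy. This
raises $\exp(f) \circ \exp(g)$ to its $N$th convolution power. It also
multiplies each term of its expansion by $N^c$, where $c$ is the number
of components of the corresponding graph. The coefficient of $N$ is
therefore both the logarithm and the connected sum. Since every term
keeps its factorials and its sign, there is nothing to reconcile. We
need no cumulants, set partitions or induction, and the constant terms
$f(1)$ and $g(1)$ are covered by the same calculation. The coefficients
of the other powers of $N$ identify the disconnected sums as well.

The remaining results highlighted in \cite{mv}, on pointed complexes and
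on the quantum master equation, have short proofs already. For
completeness, we recover them in Remark~\ref{pointed} and
Section~\ref{sec:qme}.

\smallskip
\noindent
{\bf Disclaimer.}
The idea of taking $N$ copies is the replica trick of statistical
physics, where it is a known way to derive the linked cluster theorem,
see \cite[Chapter~2]{no}. Our contribution is to realize it as an
identity of convolution algebras and to apply it to the composition
$\diamond$. The count of edges by which Corollary~\ref{closed} follows
from Theorem~\ref{main} is taken from \cite{mv}. None of our proofs
relies on a cited result.

\smallskip
\noindent
{\bf Conventions.}
We work over a field $\bfk$ of characteristic zero. Algebras are graded,
commutative, associative and unital. Coalgebras are graded,
cocommutative, coassociative, counital, coaugmented and conilpotent,
with $1$ denoting the coaugmentation. For $k \geq 0$, we write
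$\mu_k : B^{\ot k} \to B$ and $\delta_k : C \to C^{\ot k}$ for the
iterated product and diagonal. Thus $\mu_0 = \eta$ is the unit,
$\delta_0 = \epsilon$ is the counit, and $\mu_1$, $\delta_1$ are the
identities. The symmetric algebra $S(U)$ on a graded vector space $U$,
of any dimension, is a bialgebra in which the elements of $U$ are
primitive.

We fix a complete local Noetherian $\bfk$-algebra $R$ with maximal ideal
$\frm$ and residue field $\bfk$, and put
$V \hot R := \varprojlim_M V \ot R/\frm^M$. Linear maps are extended over
$R$ without change of notation. The numbering of \cite{mv} refers to its
version of February~20, 2017.

\section{Convolution and MV-morphisms}

This section recalls the setting of \cite{mv}. For a coalgebra $C$ and
an algebra $B$, let $\Lin_R(C,B)$ be the space of continuous $R$-linear
maps $C \hot R \to B \hot R$ of degree zero. It is a commutative algebra
under the {\em convolution product\/} $\star$, with unit
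$\sfe := \eta \circ \epsilon$ and
\begin{equation}
\label{conv}
f_1 \star \cdots \star f_k
= \mu_k \circ (f_1 \ot \cdots \ot f_k) \circ \delta_k .
\end{equation}
Powers of maps are always convolution powers. Let $\Lin^0_R(C,B)$ consist
of the maps $f$ with $f(1) \equiv 0$ modulo $\frm$.

Fix $v \in C$ and split each factor of $\delta_k(v)$ along
$C = \bfk 1 \oplus \Ker(\epsilon)$. The part with $j \geq 1$ prescribed
factors in $\Ker(\epsilon)$ and the others in $\bfk 1$ is given by the
$j$-fold reduced diagonal. By conilpotency, it vanishes when $j$ exceeds
some $n$ depending only on $v$. Hence, for $f \in \Lin^0_R(C,B)$ and
$k \geq n$,
\begin{equation}
\label{small}
f^{\ot k} \delta_k(v) \equiv 0 \mod \frm^{k-n}.
\end{equation}
Power series in elements of $\Lin^0_R(C,B)$ therefore converge on each
$v$ and obey the usual formal identities. In particular, $\exp$ turns
sums into convolution products. It is a bijection, with inverse $\log$,
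from $\Lin^0_R(C,B)$ to the set of maps $F$ with $F(1) \equiv 1$ modulo
$\frm$.

Postcomposition with an algebra morphism $\alpha$ and precomposition
with a coalgebra morphism $\beta$ preserve $\star$ and $\sfe$, so
\begin{equation}
\label{natural}
\exp(\alpha \circ f) = \alpha \circ \exp(f)
\quad \text{and} \quad
\exp(f \circ \beta) = \exp(f) \circ \beta .
\end{equation}

\begin{definition}
An {\em MV-algebra\/} over $R$ is a graded space $V$ which is both an
algebra and a coalgebra, the unit being the coaugmentation and the
counit an augmentation. It carries a continuous $R$-linear operator
$\Delta$ of degree $1$ on $V \hot R$ with $\Delta^2 = 0$ and
$\Delta(1) = 0$. An {\em MV-morphism\/} from $V'$ to $V''$ is a map
$f \in \Lin^0_R(V',V'')$ such that $\exp(f)$ commutes with the operators
$\Delta$. The composition is
\[
f \diamond g := \log\big(\exp(f) \circ \exp(g)\big).
\]
\end{definition}

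The last formula does not involve $\Delta$, and we use it for all
composable maps in $\Lin^0_R$.

\begin{remark}
\label{pointed}
The exponential identifies MV-morphisms with chain maps preserving $1$
modulo $\frm$, and $\diamond$ with $\circ$. So MV-algebras form a
category, with identities $\log(\id)$. Moreover, a complex
$(V \hot R,\Delta)$ with a chosen nonzero cocycle $1 \in V$ of degree
zero becomes an MV-algebra if we declare the product and the reduced
diagonal to vanish on a graded complement of $\bfk 1$. This is the
equivalence with pointed complexes of \cite[Corollary~29]{mv}.
\end{remark}

\section{Replicas and the composition formula}

Let $U$ be a graded vector space. For $k,l \geq 0$, put
\[
\Psi^l_k := \delta_l \circ \mu_k : S(U)^{\ot k} \longrightarrow S(U)^{\ot l}.
\]
Let $w_1,\ldots,w_k$ be monomials in homogeneous elements of $U$, whose
factors we call {\em letters}. The empty monomial $1$ is allowed. Since
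$\delta_l$ is an algebra morphism and the letters are primitive,
$\Psi^l_k(w_1 \ot \cdots \ot w_k)$ is the sum, with Koszul signs, over
all ways $\kappa$ of sending each letter to one of the $l$ output
factors. We call such a $\kappa$ an {\em unshuffle}.

\begin{definition}
The {\em graph\/} of $\kappa$ has lower vertices $1,\ldots,k$, upper
vertices $1,\ldots,l$, and an edge from the lower vertex $a$ to the
upper vertex $b$ for each letter of $w_a$ sent to the $b$th output. We
denote by ${}^c\Psi^l_k$ the sum of those terms of $\Psi^l_k$ whose graph
has exactly $c$ connected components.
\end{definition}

Isolated vertices count as components, and the empty graph has none.
Reordering the letters of $w_a$ permutes the unshuffles without changing
their graphs, so ${}^c\Psi^l_k$ is a well-defined linear map. In
\cite{mv} parallel edges are merged, which does not affect $c$.

For $N \geq 1$, put $\widetilde U := U^{\oplus N}$ and write
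$\widetilde\Psi^l_k$ for the map $\delta_l \circ \mu_k$ of
$S(\widetilde U)$. For each {\em color\/} $x \in \{1,\ldots,N\}$, the
inclusion of the $x$th summand and the projection onto it induce
bialgebra morphisms
\[
\iota_x : S(U) \to S(\widetilde U)
\quad \text{and} \quad
p_x : S(\widetilde U) \to S(U).
\]

\begin{lemma}
One has
\begin{align}
\label{one}
(p_1 \ot \cdots \ot p_N) \circ \widetilde\Psi^N_N \circ
(\iota_1 \ot \cdots \ot \iota_N) &= \id,
\\
\label{all}
(p_1 + \cdots + p_N)^{\ot l} \circ \widetilde\Psi^l_k \circ
(\iota_1 + \cdots + \iota_N)^{\ot k}
&= \sum_{c=0}^{k+l} N^c \cdot {}^c\Psi^l_k .
\end{align}
\end{lemma}

\begin{proof}
Give the lower vertices colors $x_1,\ldots,x_k$ and the upper ones
colors $y_1,\ldots,y_l$, and apply
\[
(p_{y_1} \ot \cdots \ot p_{y_l}) \circ \widetilde\Psi^l_k \circ
(\iota_{x_1} \ot \cdots \ot \iota_{x_k})
\]
to $w_1 \ot \cdots \ot w_k$. A letter traveling from $a$ to $b$ is acted
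on by $p_{y_b} \iota_{x_a}$, which fixes it if $x_a = y_b$ and kills it
otherwise. Thus an unshuffle $\kappa$ contributes exactly its term of
$\Psi^l_k$, sign included, if the coloring is constant on each component
of its graph, and contributes zero if not.

In \eqref{one}, the only surviving unshuffle is the one that leaves
every letter in its own factor. In \eqref{all}, we sum over all
colorings, and a graph with $c$ components survives for $N^c$ of them.
\end{proof}

\begin{theorem}
\label{main}
Let $C$ be a coalgebra, $B$ an algebra, $g \in \Lin^0_R(C,S(U))$ and
$f \in \Lin^0_R(S(U),B)$. For $c \geq 0$, the series
\begin{equation}
\label{Hc}
H_c := \sum_{k,l \geq 0} \frac{1}{k!\,l!}\;
\mu_l \circ f^{\ot l} \circ {}^c\Psi^l_k \circ g^{\ot k} \circ \delta_k
\end{equation}
converges on each element of $C$, and $H_c = (f \diamond g)^c/c!$. In
particular,
\[
f \diamond g = H_1.
\]
\end{theorem}

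\begin{proof}
Fix $v \in C$ and $M \geq 1$, and consider the terms of \eqref{Hc}
evaluated at $v$ modulo $\frm^M$. By \eqref{small}, only finitely many
$k$ contribute. For each of them, $g^{\ot k}\delta_k(v)$ is a finite
combination of tensors of monomials. An unshuffle of $r$ letters leaves
at least $l-r$ outputs equal to $1$, so $f^{\ot l}$ kills it when
$l \geq r+M$. As $c \leq k+l$, only finitely many triples $(k,l,c)$
contribute. This proves the convergence.

For $N \geq 1$, consider the maps
\[
\tilde g := (\iota_1 + \cdots + \iota_N) \circ g
\quad \text{and} \quad
\tilde f := f \circ (p_1 + \cdots + p_N),
\]
which again belong to $\Lin^0_R$. We calculate
$\exp(\tilde f) \circ \exp(\tilde g)$ twice. Put $F := \exp(f)$ and
$G := \exp(g)$. Since $\exp$ turns sums into products, \eqref{natural},
\eqref{conv} and \eqref{one} give
\begin{align*}
\exp(\tilde f) \circ \exp(\tilde g)
&= (F p_1 \star \cdots \star F p_N) \circ
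   (\iota_1 G \star \cdots \star \iota_N G)
\\
&= \mu_N \circ F^{\ot N} \circ G^{\ot N} \circ \delta_N
 = (F \circ G)^N = \exp\big(N (f \diamond g)\big).
\end{align*}
If we instead expand both exponentials, \eqref{conv} and \eqref{all} give
\[
\exp(\tilde f) \circ \exp(\tilde g)
= \sum_{k,l \geq 0} \frac{1}{k!\,l!}\;
\mu_l \circ \tilde f^{\ot l} \circ \widetilde\Psi^l_k \circ
\tilde g^{\ot k} \circ \delta_k
= \sum_{c \geq 0} N^c H_c .
\]
Therefore, for every positive integer $N$,
\[
\sum_{c \geq 0} N^c \, \frac{(f \diamond g)^c}{c!}
= \sum_{c \geq 0} N^c H_c .
\]
Evaluated at $v$ modulo $\frm^M$, both sides are polynomials in $N$, by
\eqref{small} and by the first paragraph, respectively. Their
coefficients lie in the vector space $B \ot R/\frm^M$ over a field of
characteristic zero, so they coincide. Since $v$ and $M$ were arbitrary,
the theorem follows.
\end{proof}

\begin{example}[Formulation of \cite{mv}]
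\label{components}
Take $C = S(U')$, $U = U''$ and $B = S(U''')$. Write $h^m_n$ for the
component of a map $h$ going from the $n$th symmetric power to the
$m$th. The terms of $H_1$ with $k=0$ vanish on $S^n(U')$ for $n>0$, and
those with $l=0$ take values in $S^0(U''') \hot R$. So, for $m,n>0$, the
equation $f \diamond g = H_1$ reads
\begin{multline*}
(f \diamond g)^m_n = \sum \frac{1}{k!\,l!}\;
\mu_l \circ (f^{t_1}_{s_1} \ot \cdots \ot f^{t_l}_{s_l})
\\
\circ {}^1\Psi^{s_1,\ldots,s_l}_{j_1,\ldots,j_k} \circ
(g^{j_1}_{i_1} \ot \cdots \ot g^{j_k}_{i_k}) \circ
\delta^{i_1,\ldots,i_k}.
\end{multline*}
The sum runs over $k,l \geq 1$ and non-negative indices with
$\sum i_a = n$, $\sum t_b = m$ and $\sum j_a = \sum s_b$. The map
$\delta^{i_1,\ldots,i_k}$ is the signed sum over all
$(i_1,\ldots,i_k)$-unshuffles, and
${}^1\Psi^{s_1,\ldots,s_l}_{j_1,\ldots,j_k}$ is the component of
${}^1\Psi^l_k$ between the indicated symmetric powers. This is precisely
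\cite[Theorem~32]{mv}.
\end{example}

\section{The category of $\IBL_\infty$-algebras}

In this section $R = \bfk[[\hbar]]$. An {\em $\IBL_\infty$-algebra\/} is
an MV-algebra whose underlying algebra and coalgebra is $S(U)$, and whose
operator is $\Delta = \sum_{k \geq 1} \hbar^{k-1}\Delta_k$ with
$\Delta_k$ a differential operator of order $\leq k$. An
{\em $\IBL_\infty$-morphism\/} is an MV-morphism
$f = \sum_{k \geq 1} \hbar^{k-1} f^{(k)}$ between such algebras for which
$f^{(k)}$ vanishes on $S^n(U)$ whenever $n>k$. Equivalently,
\begin{equation}
\label{order}
f \text{ has $\hbar$-adic order at least $n-1$ on $S^n(U)$, for all
$n \geq 0$.}
\end{equation}
For $n=0$ this condition is empty. The requirement $f^{(1)}(1)=0$ of
\cite{mv} just says that $f$ belongs to $\Lin^0_R$.

\begin{corollary}
\label{closed}
$\IBL_\infty$-algebras and $\IBL_\infty$-morphisms constitute a
subcategory of the category of MV-algebras over $\bfk[[\hbar]]$.
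\end{corollary}

\begin{proof}
Let $f$ and $g$ be composable and satisfy \eqref{order}. Evaluate
$f \diamond g = H_1$ on a monomial of length $n$, and consider a term
whose graph has $k$ lower vertices, $l$ upper vertices and $r$ edges. The
$k$ copies of $g$ receive $n$ letters in total, and the $l$ copies of $f$
receive $r$ letters. Hence the term has order at least $(n-k)+(r-l)$. The
graph is connected, so $r \geq k+l-1$ and the order is at least $n-1$.
Thus $f \diamond g$ satisfies \eqref{order}.

As for the identities, let $\pi : S(U) \to U \subset S(U)$ be the
projection. On $S^n(U)$, the power $\pi^k$ equals $n!\,\id$ if $k=n$ and
is zero otherwise. So $\log(\id) = \pi$, which satisfies \eqref{order}.
\end{proof}

\begin{remark}
The target of $f$ played no role in the estimate. It therefore also shows
that $f \diamond g$ is a $\BV_\infty$-morphism in the sense of \cite{cl}
whenever $f$ is one and $g$ is an $\IBL_\infty$-morphism.
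\end{remark}

\section{Transfer of solutions of the Quantum Master Equation}
\label{sec:qme}

Let $V$ be an MV-algebra over $R$, and regard $\bfk$ as an MV-algebra with
$\Delta=0$. Evaluation $s \mapsto S := s(1)$ identifies the convolution
algebra $\Lin_R(\bfk,V)$ with the degree-zero part of the algebra
$V \hot R$, so $\exp(s)(1) = e^S$. Hence MV-morphisms $s : \bfk \to V$
correspond to degree-zero solutions $S \in V \hot \frm$ of the
{\em quantum master equation\/} $\Delta e^S = 0$, which is
\cite[Theorem~39]{mv}. An MV-morphism $f$ with source $V$ thus takes a
solution $S$ to the solution
\[
f_!(S) := (f \diamond s)(1) = \log\big(\exp(f)(e^S)\big).
\]
For $V = S(U)$, Theorem~\ref{main} with $C = \bfk$ gives
\begin{equation}
\label{push}
f_!(S) = \sum_{k,l \geq 0} \frac{1}{k!\,l!}\;
\big(\mu_l \circ f^{\ot l} \circ {}^1\Psi^l_k\big)(S^{\ot k}).
\end{equation}
This identity does not involve $\Delta$. It contains the transfer theorem
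\cite[Theorem~44]{mv} as a special case.

\begin{corollary}
Suppose that $V$ is a bialgebra with the space $P$ of primitive elements,
and that $S \in P \hot \frm$. Then $f_!(S) = f(e^S)$.
\end{corollary}

\begin{proof}
The inclusion $P \subset V$ extends to a bialgebra morphism
$\beta : S(P) \to V$. By \eqref{natural}, we may replace $V$ by $S(P)$
and $f$ by $f \circ \beta$. Each lower vertex in \eqref{push} now has
exactly one edge, so each graph has exactly $l$ components. Only $l=1$
contributes, and the sum equals $\sum_{k \geq 0} f(S^k)/k! = f(e^S)$.
\end{proof}

\end{document}
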